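\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Zp}{\IZ_{(p)}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Integral Hodge structures of moduli spaces of stable sheaves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A smooth projective moduli space $M$ of stable sheaves on a K3 surface $S$
resembles the Hilbert scheme $S^{[n]}$ of the same dimension. G\"ottsche and
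Huybrechts \cite{GH} showed in rank two that the two have equal Hodge numbers,
and left open whether their Hodge structures coincide. It is now known that
they are deformation equivalent \cite{H1,OG,Y}, and that the answer is yes when
they are birational \cite{H2}. With rational coefficients the answer is always
yes. This follows from Markman's work \cite{M2}; see \cite{F} for Galois
representations and \cite{MSY} for rational homological motives. In this paper
we answer the question with integral coefficients. The answer turns out to
depend on the arithmetic of the Mukai vector.

Let $M=M(v)$ have Mukai vector $v=(r,c,s)$ and dimension $2n\geq4$. We call $M$
{\it fine} if $r$, $s$ and the numbers $c.D$, $D\in\Pic(S)$, have no common
factor. Put
$$m:=\gcd\,\{\,n-1,\ D^2/2\ |\ D\in\Pic(S)\,\}.$$
If $M$ is fine, then each prime factor of $m$ divides exactly one of $r$ and
$s$. This splits the set of prime factors of $m$ into two parts, possibly
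empty. The unordered pair of these parts is the {\it type} of $M$. We write
$M\sim M'$ if there are algebraic cycles with integral coefficients on
$M\times M'$ and $M'\times M$ which induce mutually inverse isomorphisms
between $H^k(M,\IZ)$ and $H^k(M',\IZ)$ for all $k$.

\medskip
{\bf Theorem:} {\it Let $S$ be a complex projective K3 surface and let $M$,
$M'$ be moduli spaces on $S$ of dimension $2n\geq4$, with primitive Mukai
vectors and generic polarizations.

i) If $M$ and $M'$ are fine and of the same type, then $M\sim M'$. In
particular, if $M$ is fine and $r$ or $s$ is prime to $m$, there are
isomorphisms of Hodge structures
$$H^k(M,\IZ)\cong H^k(S^{[n]},\IZ)\quad\mbox{for all }k.$$

ii) If $M$ is fine, then $M\sim S'^{[n]}$ for some Fourier--Mukai partner $S'$
of $S$. If $M$ is not fine, there is no partner $S'$ for which the Hodge
structures $H^2(M,\IZ)$ and $H^2(S'^{[n]},\IZ)$ are isomorphic.

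iii) Let $S$ be a very general polarized K3 surface. If $M$ and $M'$ are fine
and of different types, then the Hodge structures $H^{2n}(M,\IZ)$ and
$H^{2n}(M',\IZ)$ are not isomorphic.}
\medskip

Isomorphisms of Hodge structures are not required to respect any bilinear form.
The relation $M\sim M'$ says that the integral homological motives are
isomorphic. It implies, for instance, that the groups of integral Hodge classes
modulo algebraic classes agree in every degree. We do not prove the
corresponding statement for integral Chow motives, and we do not compare
non-fine moduli spaces with each other.

Part i) does not come from birational geometry. Take $\Pic(S)=\IZ\cdot L$ with
$L^2=158$ and $v=(3,L,26)$. Then $n=2$ and $M\sim S^{[2]}$. The Picard lattice
of $M$ contains the class $(4,L,18)$ of square $14$. A Hilbert square
birational to $M$ would have Picard lattice
$\langle158\rangle\oplus\langle-2\rangle$, but $79y^2-x^2=7$ has no integral
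solution, as the continued fraction of $\sqrt{79}$ shows. Part iii) is a
failure of the local-global principle: we shall see that all fine moduli spaces
of one dimension have isomorphic Hodge structures after localizing at any
prime.

Our starting point is Markman's correspondence attached to an isometry of Mukai
lattices. It was applied to non-integral isometries in \cite{F,Ob}. We control
its denominators one prime at a time and then patch by strong approximation,
a method familiar from the theory of lattices over orders \cite{J}. The type
records the signs which obstruct this patching. That these signs are visible in
the Hodge structure is proved with the integral basis of Qin, Wang and Li
\cite{QW,LQ}.

\medskip
{\bf Notations:} $S$ denotes a complex projective K3 surface.\\
$\Ht=\Ht(S)$ - the lattice $H^*(S,\IZ)$ with the pairing
$\langle(r,c,s),(r',c',s')\rangle=c.c'-rs'-r's$.\\
$N=\IZ\oplus\Pic(S)\oplus\IZ$ - its algebraic part; $T=N^\perp$.\\
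$M(v)$ - the moduli space of sheaves with Mukai vector $v$ which are stable for
a generic polarization. Here $v\in N$ is primitive, $v^2=2n-2\geq2$, and either
$r>0$, or $r=0$, $c$ is effective and $s\neq0$.\\
$v_0=(1,0,1-n)$ - the Mukai vector of $S^{[n]}$.\\
$\dv(v)$ - the positive generator of $\langle v,N\rangle$. So $M(v)$ is fine if
and only if $\dv(v)=1$, and then there is a universal sheaf
(\cite{HL}, sect.\ 4.6).\\
$A_{(p)}=A\otimes\Zp$ - the localization of an abelian group at a prime $p$.\\
$\kc(M,M')$ - the image of $CH^{2n}(M\times M')$ in $H^{4n}(M\times M',\IZ)$.

\section{The local case}

In this section we fix a prime $p$ and compare a fine moduli space with the
Hilbert scheme over $\Zp$.

\subsection{Correspondences between moduli spaces}

The integral cohomology of $M(v)$ is torsion free and sits in even degrees
\cite{M1}. So $\kc(M,M')$ is a finitely generated free group of
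degree-preserving maps $H^*(M,\IZ)\to H^*(M',\IZ)$. These maps are morphisms of
Hodge structures and are closed under composition. Inside
$\kc(M,M')\otimes\IQ$ we have
\begin{equation}\label{inter}
\kc(M,M')=\bigcap_p\kc(M,M')_{(p)}.
\end{equation}

We recall Markman's construction. For $i=1,2$ let $M_i=M(v_i)$ be a fine moduli
space of dimension $2n$ on a K3 surface $S_i$. Let $\ke_i$ be a universal sheaf
and $u_i:=\ch(\ke_i)\sqrt{\mathrm{td}_{S_i}}\in H^*(M_i\times S_i,\IQ)$. For an
isometry $g:\Ht(S_1)_\IQ\to\Ht(S_2)_\IQ$ with $g(v_1)=v_2$ put
\begin{equation}\label{gamma}
\gamma(g):=c_{2n}\Big[-\pi_{13*}\big(\pi_{12}^*((1\otimes g)u_1)^\vee\cdot
\pi_{23}^*u_2\big)\Big]\in H^{4n}(M_1\times M_2,\IQ).
\end{equation}
Here the $\pi_{ij}$ are the projections from $M_1\times S_2\times M_2$, the
symbol $\vee$ is $(-1)^i$ on $H^{2i}$, and $c_{2n}[\;\cdot\;]$ is the universal
polynomial expressing a Chern class in terms of the Chern character. We regard
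$\gamma(g)$ as a map $H^*(M_1,\IQ)\to H^*(M_2,\IQ)$.

Markman proves (\cite{M2}, sect.\ 3; see also the account in \cite{Ob}) that
for integral isometries $\gamma(g)$ is a ring isomorphism, independent of the
choice of the universal sheaves, and that
\begin{equation}\label{funct}
\gamma(\id)=\id,\qquad\gamma(hg)=\gamma(h)\gamma(g).
\end{equation}
These identities hold for rational isometries as well. Indeed, $\gamma(g)$ is a
polynomial in the entries of $g$. The integral isometries taking $v_1$ to $v_2$
form a coset of an arithmetic subgroup of $O(v_1^\perp)$ which contains a
reflection. By Borel's density theorem they are Zariski dense among all
isometries taking $v_1$ to $v_2$. In particular $\gamma$ is an algebraic
representation of $O(v^\perp)$ on $H^*(M(v),\IQ)$, defined over $\IQ$.

\begin{definition}
An isometry $g:\Ht(S_1)_\IQ\to\Ht(S_2)_\IQ$ is called $p$-admissible if $g$ and
$g^{-1}$ are the cohomological Fourier--Mukai transforms of classes in
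$K_0(S_1\times S_2)_{(p)}$. Here $K_0$ is the Grothendieck group of algebraic
vector bundles.
\end{definition}

Compositions of $p$-admissible isometries are $p$-admissible. The isometry
induced by a derived equivalence is $p$-admissible for every $p$.

\begin{lemma}\label{integral}
If $g$ is $p$-admissible and $g(v_1)=v_2$, then
$\gamma(g)\in\kc(M_1,M_2)_{(p)}$ and $\gamma(g)^{-1}\in\kc(M_2,M_1)_{(p)}$.
\end{lemma}
{\it Proof:} Choose an integer $k$ prime to $p$ such that $kg$ is induced by a
class in $K_0(S_1\times S_2)$. By Grothendieck--Riemann--Roch the expression in
square brackets in (\ref{gamma}) equals $\frac1k\ch(\xi)$ for some
$\xi\in K_0(M_1\times M_2)$. The total Chern class belonging to
$\frac1k\ch(\xi)$ is
$$c(\xi)^{1/k}=\sum_j\binom{1/k}{j}\,(c(\xi)-1)^j.$$
The Chern classes of $\xi$ are classes of integral cycles. The binomial
coefficients lie in $\Zp$, because $1/k$ is a $p$-adic limit of integers. This
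proves the first claim. The second follows by applying it to $g^{-1}$ and using
(\ref{funct}).\qed

\subsection{Comparison of the Mukai vectors}

Let $G_p$ be the group of isometries of $\Ht_{(p)}$ which are the identity on
$T$.

\begin{lemma}\label{adm}
Every $g\in G_p$ is $p$-admissible.
\end{lemma}
{\it Proof:} The map $g-\id$ vanishes on $T$ and its image is orthogonal to
$T$. As $\Ht$ is unimodular, $\Ht/T$ is the dual lattice of $N$. Hence
$g-\id=\sum_i\langle a_i,\cdot\,\rangle b_i$ with $a_i\in N$ and
$b_i\in N_{(p)}$. Every element of $N$ is the Mukai vector of a class in
$K_0(S)$. If $F$ and $F'$ have Mukai vectors $a$ and $b$, the kernel
$F^\vee\boxtimes F'$ induces $-\langle a,\cdot\,\rangle b$. Finally,
$\mathcal O_\Delta$ induces the identity. The same argument applies to
$g^{-1}$.\qed

Let $v=(r,c,s)\in N$ be any vector with $v^2=2n-2$ and $\dv(v)=1$. Suppose
$p\,|\,m$. Then $p$ divides all intersection numbers on $\Pic(S)$, so it does
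not divide both $r$ and $s$. On the other hand $p$ divides $rs=c^2/2-(n-1)$.
Thus $p$ divides exactly one of $r$ and $s$, as claimed in the introduction.
We put
$$\epsilon_p(v):=1\ \mbox{ if }p\,|\,s,\qquad
\epsilon_p(v):=-1\ \mbox{ if }p\,|\,r.$$
Two fine moduli spaces $M(v)$, $M(w)$ of dimension $2n$ have the same type if
and only if $\epsilon_p(v)\epsilon_p(w)$ is the same for all $p\,|\,m$.

\begin{lemma}\label{local}
Let $v\in N$ satisfy $v^2=2n-2$ and $\dv(v)=1$. There is $g_p(v)\in G_p$ which
takes $v_0$ to $v$. If $p\,|\,m$ it can be chosen with determinant
$\epsilon_p(v)$. If $p\nmid m$ it can be chosen with either determinant.
\end{lemma}
{\it Proof:} For $D\in\Pic(S)_{(p)}$ and $u\in\Zp^\times$ the group $G_p$
contains
$$\begin{array}{rcl}
\exp(D):(r,c,s)&\mapsto&(r,\ c+rD,\ s+c.D+rD^2/2),\\
\tau_u:(r,c,s)&\mapsto&(ur,\ c,\ s/u),\\
\sigma:(r,c,s)&\mapsto&(s,\ c,\ r).
\end{array}$$
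The first two have determinant $1$ and $\sigma$ has determinant $-1$.

If $p\nmid r$, then $v=\exp(c/r)\tau_r(v_0)$. If $p\nmid s$, this applies to
$\sigma(v)$. These two cases give the assertion for $p\,|\,m$. If $p$ divides
both $r$ and $s$, there is $D\in\Pic(S)$ with $p\nmid c.D$. Then the last entry
of $\exp(D)(v)$ is prime to $p$, and we are in the second case.

If $p\nmid m$, then among the vectors $a=(1,0,n-1)$ and $a=(0,D,0)$,
$D\in\Pic(S)$, there is one with $p\nmid a^2/2$. The reflection in $a$ lies in
$G_p$ and fixes $v_0$. Composing with it changes the sign of the
determinant.\qed

Together the three lemmas give:

\begin{proposition}\label{localiso}
If $M(v)$ is fine, then $\gamma(g_p(v))$ is an isomorphism of Hodge structures
$H^k(S^{[n]},\Zp)\cong H^k(M(v),\Zp)$ for every $k$.\qed
\end{proposition}

\section{The global case}

The isomorphisms of section 1 depend on $p$. We show that they can be replaced
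by a single one if the determinants of the underlying isometries agree, and
that on a very general surface this condition is necessary.

\subsection{Patching the correspondences}

For a Mukai vector $v$ let $E_v:=N_\IQ\cap v^\perp$. This is a non-degenerate
quadratic space. We identify $O(E_v)$ with the group of isometries of $\Ht_\IQ$
which fix $v$ and are the identity on $T$. Every algebraic character of
$O(E_v)$ is $1$ or $\det$, since $O(E_v)$ is generated by reflections and
$SO(E_v)$ is connected.

\begin{proposition}\label{patch}
For $i=1,2$ let $M_i=M(v_i)$ be a fine moduli space on $S_i$. Suppose that for
every prime $p$ there is a $p$-admissible isometry $h_p$ with $h_p(v_1)=v_2$,
and that $h_\ell^{-1}h_p\in SO(E_{v_1})$ for all primes $p,\ell$. Then
$M_1\sim M_2$.
\end{proposition}
{\it Proof:} Write $E=E_{v_1}$. Let $R$ be the $\IQ$-algebra of endomorphisms
of $H^*(M_1,\IQ)$ spanned by the $\gamma(u)$ with $u\in O(E)$ rational.

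{\it 1st step: the algebra $R$.} The group $O(E)$ is reductive and its rational
points are Zariski dense. By Weyl's construction with traceless tensors, all
its irreducible complex representations are defined over $\IQ$. So
$H^*(M_1,\IQ)$ is a sum of absolutely irreducible representations. Let
$V_1,\dots,V_j$ be the different ones which occur. After choosing bases,
$$R=\prod_i\mathrm{End}(V_i)=\prod_i\mathrm{Mat}_{d_i}(\IQ).$$
The characters $\det V_i$ are trivial on $SO(E)$. Hence $\gamma$ maps $SO(E)$
into the group $\mathcal G:=\prod_iSL_{d_i}$.

{\it 2nd step: the order of integral cycles.} A rational $u\in O(E)$ lies in
$G_p$ for almost all $p$. So $R\subset\kc(M_1,M_1)\otimes\IQ$ by \ref{adm} and
\ref{integral}. Therefore $\mathcal R:=R\cap\kc(M_1,M_1)$ is a subring and a
lattice of full rank in $R$. Fix one of the $h_p$ and call it $h$. There is a
finite set of primes $\Sigma$ such that for $p\notin\Sigma$
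$$\mathcal R_{(p)}=\prod_i\mathrm{Mat}_{d_i}(\Zp),\quad
\gamma(h)\in\kc(M_1,M_2)_{(p)},\quad\gamma(h)^{-1}\in\kc(M_2,M_1)_{(p)}.$$

{\it 3rd step: approximation.} For $p\in\Sigma$ put
$z_p:=\gamma(h^{-1}h_p)$. By the first step $z_p\in\mathcal G(\IQ)$. The group
$\mathcal G(\IZ[\Sigma^{-1}])$ is dense in
$\prod_{p\in\Sigma}\mathcal G(\IQ_p)$, because $SL_d(\IQ_p)$ is generated by
elementary matrices and $\IZ[\Sigma^{-1}]$ is dense in
$\prod_{p\in\Sigma}\IQ_p$. So we can choose
$z\in\mathcal G(\IZ[\Sigma^{-1}])$ so close to each $z_p$ that $z_p^{-1}z$ and
its inverse lie in $\mathcal R_{(p)}$ for all $p\in\Sigma$. Put
$$\Gamma:=\gamma(h)\,z.$$
We claim that $\Gamma\in\kc(M_1,M_2)_{(p)}$ and
$\Gamma^{-1}\in\kc(M_2,M_1)_{(p)}$ for every $p$. For $p\notin\Sigma$ this
holds by the second step, as $z$ is a unit of $\mathcal R_{(p)}$. For
$p\in\Sigma$ write $\Gamma=\gamma(h_p)(z_p^{-1}z)$ and use \ref{integral}. By
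(\ref{inter}), both $\Gamma$ and $\Gamma^{-1}$ are classes of integral
cycles.\qed

\subsection{The middle cohomology of the Hilbert scheme}

Until the end of lemma \ref{congr} we assume that $n\geq3$, that
$\Pic(S)=\IZ\cdot L$ with $L^2=2d$, and that the Hodge group of $T$ is
$SO(T_\IQ)$. The last two conditions hold for a very general polarized K3
surface (\cite{Z}; \cite{H3}, ch.\ 3 and 6). Then $T$ has rank $21$ and
$m=\gcd(d,n-1)$. Put $V:=H^{2n}(S^{[n]},\IQ)$. We need three facts about $V$.

\medskip
{\bf 2.2.1} (\cite{N}) {\it The space $H^*(S^{[n]},\IQ)$ is the part of weight
$\sum i_j=n$ in the polynomial ring on symbols $q_i(\alpha)$, $i\geq1$, which
are linear in $\alpha\in H^*(S,\IQ)$. The symbol $q_i(\alpha)$ has
cohomological degree $\deg\alpha+2i-2$. Up to Tate twists this identification
respects Hodge structures.}

\medskip
Thus an isometry $g$ of $H^2(S,\IQ)$ acts on $V$ by
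$q_i(\alpha)\mapsto q_i(g\alpha)$. We denote this map by $g^{[n]}$. The Hodge
endomorphisms of $V$ are those which commute with $SO(T_\IQ)$.

\medskip
{\bf 2.2.2} (\cite{QW,LQ}) {\it Let $\alpha_1,\dots,\alpha_{22}$ be a basis of
$H^2(S,\IZ)$ and let $\Lambda$ be the ring of symmetric functions over $\IZ$.
Identify $q_i(\alpha_j)$ with the $i$-th power sum $p_i$ in the $j$-th factor
of $\Lambda^{\otimes22}$. Then a rational polynomial of weight $n$ in the
$q_i(\alpha_j)$ lies in $H^{2n}(S^{[n]},\IZ)$ if and only if it lies in
$\Lambda^{\otimes22}$.}

\medskip
{\bf 2.2.3} {\it For every isometry $g$ of $H^2(S,\IQ)$, extended by the
identity to $\Ht_\IQ$, we have $\gamma(g)=g^{[n]}$.}

{\it Proof:} Let $g$ be a monodromy operator of $S$. Then $g^{[n]}$ is the
monodromy of the relative Douady space. It is a ring automorphism, and
$g^{[n]}\otimes g$ fixes the class $u$ of the universal ideal sheaf. So
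(\ref{gamma}) gives $\gamma(g)=((g^{[n]})^{-1}\otimes1)\gamma(\id)$, which is
the class of the map $g^{[n]}$. The monodromy operators have index two in
$O(H^2(S,\IZ))$ and include the reflections in $(-2)$-classes (\cite{H3},
ch.\ 7). Hence they are Zariski dense.\qed

For a partition $\lambda$ with at most two rows let $T_\lambda$ be the
irreducible representation of $SO(T_\IQ)$ of highest weight $\lambda$. We sort
the monomials in $V$ by the number of factors $q_i(\alpha)$ with $\alpha\in T$.
Those with at least $n-1$ such factors are of the forms $q_1(T)^n$,
$q_1(T)^{n-1}q_1(L)$ and $q_2(T)q_1(T)^{n-2}$. So
$$V=\mathrm{Sym}^nT_\IQ\ \oplus\ \mathrm{Sym}^{n-1}T_\IQ\ \oplus\
(T_\IQ\otimes\mathrm{Sym}^{n-2}T_\IQ)\ \oplus\ V',$$
where $V'$ is contained in a sum of tensor powers $T_\IQ^{\otimes k}$ with
$k\leq n-2$. It follows that $T_{(n)}$ occurs once, in the first summand;
$T_{(n-2,1)}$ occurs once, in the third; and $T_{(n-1)}$ occurs twice, once in
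the second and once in the third.

\begin{definition}
Let $\phi$ be a Hodge automorphism of $V$. Let $a$ and $b$ be the scalars by
which it acts on $T_{(n)}$ and $T_{(n-2,1)}$. Let $\Delta$ be its determinant
on the two-dimensional multiplicity space of $T_{(n-1)}$. We put
$\chi(\phi):=\Delta/ab\in\IQ^\times$.
\end{definition}

\begin{lemma}\label{det}
The map $\chi$ is a homomorphism, and $\chi(\gamma(u))=\det u$ for
$u\in O(E_{v_0})$.
\end{lemma}
{\it Proof:} The first claim is clear. The map $\gamma(u)$ is induced by a
rational cycle, so it is a Hodge automorphism. Thus $\chi\circ\gamma$ is an
algebraic character of $O(E_{v_0})$, and it is enough to evaluate it on the
reflection in $L$. By 2.2.3 this reflection acts as $-1$ on the second summand
above and trivially on the first and third. So its value is $-1$.\qed

\begin{lemma}\label{congr}
Let $\phi$ be a Hodge automorphism of $H^{2n}(S^{[n]},\Zp)$. Then $\chi(\phi)$
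is a unit of $\Zp$ and
$$\chi(\phi)\equiv1\pmod{2m\Zp}.$$
\end{lemma}
{\it Proof:} The rational numbers $a$, $b$, $\Delta$ are products of
eigenvalues of an automorphism of a free $\Zp$-module. So they are units.

Write $H^2(S,\IZ)=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ in such a way that
$L=e+df$, where $e,f$ is the standard basis of the third copy of $U$. Then
$t:=e-df$ lies in $T$. Let $x,x^*$ and $y,y^*$ be the standard bases of the
first two copies of $U$; they also lie in $T$. We apply 2.2.2 to a basis
containing these six vectors. To shorten the formulas we write $\alpha$ for
$q_1(\alpha)$ and $\alpha'$ for $q_2(\alpha)$, and put
$$P:=x^{n-1}L,\quad Q:=x'x^{n-2},\quad A:=x'x^{n-3}y,\quad B:=y'x^{n-2}.$$
The tensors $x^{n-1}t$ and $x^{n-1}y$ are traceless, so they lie in $T_{(n)}$.
Choose a Borel subgroup whose flag starts with
$\langle x\rangle\subset\langle x,y\rangle$. Then $P$ and $Q$ are a basis of
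the highest weight vectors of weight $(n-1)$, and $B-A$ is a highest weight
vector of weight $(n-2,1)$. Hence
$$\phi P=\alpha P+\beta Q,\qquad\phi Q=\kappa P+\delta Q,\qquad
\phi(B-A)=b\,(B-A)$$
with rational numbers $\alpha,\beta,\kappa,\delta$ satisfying
$\alpha\delta-\beta\kappa=\Delta$.

The ring $\Lambda^{\otimes22}$ is graded by the degrees in its $22$ factors.
A product of power sums is not divisible in it by any prime. The monomials
$$x^{n-1}e,\quad x^{n-1}f,\quad Q,\quad A,\quad B,\quad x^{n-2}ye,\quad
x^{n-2}yf$$
have pairwise different multidegrees, and $x^{n-1}y$ has the multidegree of
$A$. We now apply $\phi$ to three integral classes.

{\it i)} From $\phi Q=\kappa\,x^{n-1}e+\kappa d\,x^{n-1}f+\delta Q$ we get
$\kappa,\delta\in\Zp$.

{\it ii)} We have $x^{n-1}f=(P-x^{n-1}t)/2d$, and therefore
$$\phi(x^{n-1}f)=\frac{\alpha-a}{2d}\,x^{n-1}e+\frac{\alpha+a}{2}\,x^{n-1}f
+\frac{\beta}{2d}\,Q.$$
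So $\alpha\equiv a$ and $\beta\equiv0$ modulo $2d\Zp$.

{\it iii)} Let $\partial$ be the element
$z\mapsto(x^*.z)\,y-(y.z)\,x^*$ of the Lie algebra of $SO(T_\IQ)$. It sends $x$
to $y$, acts on $V$ as a derivation and commutes with $\phi$. We have
$$\partial P=(n-1)\,x^{n-2}yL,\qquad\partial Q=B+(n-2)A=(n-1)A+(B-A).$$
Applying $\phi$ to the second equation gives
$$\phi A=\kappa\,x^{n-2}yL+\delta A+\frac{\delta-b}{n-1}\,(B-A).$$
The class $(A-x^{n-1}y)/2$ is integral, since $p_2\equiv p_1^2$ modulo
$2\Lambda$. The component of its image in the multidegree of $B$ is
$\frac{\delta-b}{2(n-1)}B$. So $\delta\equiv b$ modulo $2(n-1)\Zp$.

Altogether $\Delta=\alpha\delta-\beta\kappa\equiv ab$ modulo $2m\Zp$.\qed

{\bf Proof of the theorem:}
{\it i)} Let $M=M(v)$ and $M'=M(w)$ be fine and of the same type. By
\ref{local} we can choose the $g_p(v)$ and $g_p(w)$ so that
$$h_p:=g_p(w)\,g_p(v)^{-1}\in G_p$$
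has the same determinant for all primes $p$. Each $h_p$ is $p$-admissible by
\ref{adm} and takes $v$ to $w$. The isometries $h_\ell^{-1}h_p$ fix $v$, are
the identity on $T$ and have determinant one. So \ref{patch} gives $M\sim M'$.
Since $\epsilon_p(v_0)=1$ for all $p\,|\,m$, a fine $M$ has the type of
$S^{[n]}$ exactly when $r$ or $s$ is prime to $m$.

{\it ii)} Let $M=M(v)$ be fine. Choose an ample $D$ and write $D^2/2=r_0s_0$,
where $r_0$ is the largest divisor of $D^2/2$ which is prime to $r$. Then
$\gcd(r_0,s_0)=1$ and $(r_0,D,s_0)$ is isotropic. By Mukai's theorem
(\cite{Mu}; \cite{H3}, ch.\ 10 and 16) the moduli space with this Mukai vector
is a K3 surface $S'$, and the universal sheaf defines a derived equivalence.
The induced Hodge isometry $\Phi:\Ht(S')\to\Ht(S)$ takes $(0,0,1)$ to
$(r_0,D,s_0)$.

Put $w=(r',c',s'):=\Phi(v_0)$. Then $w^2=2n-2$ and
$\langle w,(r_0,D,s_0)\rangle=-1$. So $\dv(w)=1$, and for $p\,|\,m$ we have
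$$r's_0+s'r_0\equiv1\pmod p.$$
If $p\nmid r$, then $p\,|\,r_0$ and hence $p\nmid r'$. If $p\,|\,r$, then
$p\,|\,s_0$ and hence $p\nmid s'$. In both cases $\epsilon_p(w)=\epsilon_p(v)$.
By \ref{local} we may therefore assume $\det g_p(v)=\det g_p(w)$ for all $p$.
Proposition \ref{patch}, applied to $h_p:=g_p(v)\,g_p(w)^{-1}\Phi$, gives
$S'^{[n]}\sim M$.

For the second claim let $v$ be arbitrary. By \cite{OG,Y} there is an
isomorphism of Hodge structures $H^2(M,\IZ)\cong v^\perp\subset\Ht$. Here $T$
is the smallest primitive sub-Hodge structure containing the $(2,0)$-part, and
$N\cap v^\perp$ is the group of Hodge classes. So the index of
$T\oplus(N\cap v^\perp)$ in $v^\perp$ depends only on the Hodge structure. The
linear form $\langle v,\cdot\,\rangle$ maps $\Ht$ onto $\IZ$ and $T\oplus N$
onto $\dv(v)\IZ$. Hence this index is
$$[\Ht:T\oplus N]\,/\,\dv(v)=|\mathrm{disc}\,T|\,/\,\dv(v).$$
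Fourier--Mukai partners have isometric transcendental lattices, so for
$S'^{[n]}$ the index is $|\mathrm{disc}\,T|$. The two agree only if $\dv(v)=1$.

{\it iii)} Let $M=M(v)$ and $M'=M(w)$ be fine, and let
$\Psi:H^{2n}(M,\IZ)\to H^{2n}(M',\IZ)$ be an isomorphism of Hodge structures.
We show that the types agree. We may assume $m>1$, so that $n\geq3$. By
\ref{localiso}, for each prime $p$ the map
$$\phi_p:=\gamma(g_p(w))^{-1}\,\Psi\,\gamma(g_p(v))$$
is a Hodge automorphism of $H^{2n}(S^{[n]},\Zp)$. For two primes $p,\ell$ we
have $\phi_p=\gamma(u')^{-1}\phi_\ell\,\gamma(u)$, where
$u=g_\ell(v)^{-1}g_p(v)$ and $u'=g_\ell(w)^{-1}g_p(w)$ lie in $O(E_{v_0})$. By
\ref{det} the rational number
$$\eta:=\chi(\phi_p)\,\det g_p(v)\,\det g_p(w)$$
is therefore independent of $p$. By \ref{congr} it is a unit at every prime.
So $\eta=\pm1$, and $\chi(\phi_p)=\pm1$ for all $p$.

Now let $p\,|\,m$. Then $-1\not\equiv1$ modulo $2m\Zp$, also for $p=2$. So
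\ref{congr} forces $\chi(\phi_p)=1$. Hence $\epsilon_p(v)\epsilon_p(w)=\eta$
for all $p\,|\,m$, and $M$ and $M'$ have the same type.\qed

We finish with the spaces $\overline M(L,c_2)$ studied in \cite{GH}. They
parametrize stable sheaves of rank two with determinant $L$ and second Chern
class $c_2$.

\begin{corollary}
Let $(S,L)$ be a very general polarized K3 surface with $L^2=2d$, and let
$n=2c_2-d-3\geq2$. The integral Hodge structures of $\overline M(L,c_2)$ and
$S^{[n]}$ are isomorphic in all degrees if and only if either $d$ is odd and
$c_2$ is even, or $d$ is even and prime to $c_2-2$.
\end{corollary}
{\it Proof:} Here $v=(2,L,s)$ with $s=d+2-c_2$, and $m=\gcd(d,2s)$. The moduli
space is fine if and only if $s$ is odd. The rank is prime to $m$ if and only
if $d$ is odd, and $s$ is prime to $m$ if and only if $\gcd(d,c_2-2)=1$.\qed

For example, if $L^2=12$ and $c_2=11$, the moduli space is fine, but its middle
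Hodge structure differs from that of $S^{[13]}$. It has the integral Hodge
structures of $S'^{[13]}$, where $S'$ is the non-trivial Fourier--Mukai partner
of $S$.

{\footnotesize
\begin{thebibliography}{MSY}
\bibitem[F]{F} S.\ Frei, Moduli spaces of sheaves on K3 surfaces and Galois
representations, Selecta Math.\ 26 (2020).
\bibitem[GH]{GH} L.\ G\"ottsche, D.\ Huybrechts, Hodge numbers of moduli spaces
of stable bundles on K3 surfaces, Internat.\ J.\ Math.\ 7 (1996), 359--372.
\bibitem[H1]{H1} D.\ Huybrechts, Birational symplectic manifolds and their
deformations, J.\ Differential Geom.\ 45 (1997), 488--513.
\bibitem[H2]{H2} D.\ Huybrechts, Compact hyperk\"ahler manifolds: basic
results, Invent.\ Math.\ 135 (1999), 63--113.
\bibitem[H3]{H3} D.\ Huybrechts, Lectures on K3 surfaces, Cambridge University
Press, 2016.
\bibitem[HL]{HL} D.\ Huybrechts, M.\ Lehn, The geometry of moduli spaces of
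sheaves, 2nd ed., Cambridge University Press, 2010.
\bibitem[J]{J} H.\ Jacobinski, Genera and decompositions of lattices over
orders, Acta Math.\ 121 (1968), 1--29.
\bibitem[LQ]{LQ} W.-P.\ Li, Z.\ Qin, Integral cohomology of Hilbert schemes of
points on surfaces, Comm.\ Anal.\ Geom.\ 16 (2008), 969--988.
\bibitem[M1]{M1} E.\ Markman, Integral generators for the cohomology ring of
moduli spaces of sheaves over Poisson surfaces, Adv.\ Math.\ 208 (2007),
622--646.
\bibitem[M2]{M2} E.\ Markman, On the monodromy of moduli spaces of sheaves on
K3 surfaces, J.\ Algebraic Geom.\ 17 (2008), 29--99.
\bibitem[MSY]{MSY} D.\ Maulik, J.\ Shen, Q.\ Yin, On the Orlov conjecture for
hyper-K\"ahler varieties via hyperholomorphic bundles, preprint, 2026.
\bibitem[Mu]{Mu} S.\ Mukai, On the moduli space of bundles on K3 surfaces I,
in: Vector bundles on algebraic varieties (Bombay 1984), Oxford University
Press, 1987, 341--413.
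\bibitem[N]{N} H.\ Nakajima, Heisenberg algebra and Hilbert schemes of points
on projective surfaces, Ann.\ of Math.\ 145 (1997), 379--388.
\bibitem[Ob]{Ob} G.\ Oberdieck, Universality of descendent integrals over
moduli spaces of stable sheaves on K3 surfaces, SIGMA 18 (2022).
\bibitem[OG]{OG} K.\ O'Grady, The weight-two Hodge structure of moduli spaces
of sheaves on a K3 surface, J.\ Algebraic Geom.\ 6 (1997), 599--644.
\bibitem[QW]{QW} Z.\ Qin, W.\ Wang, Integral operators and integral cohomology
classes of Hilbert schemes, Math.\ Ann.\ 331 (2005), 669--692.
\bibitem[Y]{Y} K.\ Yoshioka, Moduli spaces of stable sheaves on abelian
surfaces, Math.\ Ann.\ 321 (2001), 817--884.
\bibitem[Z]{Z} Yu.\ Zarhin, Hodge groups of K3 surfaces, J.\ Reine Angew.\
Math.\ 341 (1983), 193--220.
\end{thebibliography}}
\end{document}
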